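\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Random multiplicative functions over smooth numbers]{The sharp almost sure exponent for random multiplicative functions over smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

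\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function, and let $\Psi(x,y)$ count the $y$-smooth integers up to $x$. We prove that, for every $\eps>0$, almost surely
$$
\Bigl|\sum_{n\le x,\ P(n)\le y}f(n)\Bigr|\ll_{\eps,f}\sqrt{\Psi(x,y)}\,(\log\log x)^{3/8+\eps}
$$
for large $x$, uniformly in $2\le y\le x$, and that $3/8$ is best possible. The exponent for the full sum is $1/4$. We also show that better than squareroot cancellation holds at all large $x$ simultaneously once $\log x/\log y$ passes the threshold $(\log\log x)^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$, and put
$$
\Psi_f(x,y)=\sum_{\substack{n\le x\\P(n)\le y}}f(n),\qquad
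\Psi(x,y)=\sum_{\substack{n\le x\\P(n)\le y}}1,\qquad
R_f(x,y)=\frac{|\Psi_f(x,y)|}{\sqrt{\Psi(x,y)}}.
$$
The sums $\Psi_f(x,y)$ model character sums over smooth numbers, and $\E[R_f(x,y)^2]=1$ by orthogonality. We ask how large $R_f(x,y)$ becomes, for a single realisation of $f$, when both $x$ and $y$ vary. Throughout, $u=\log x/\log y$, $\log_2x=\log\log x$ and $\log_3x=\log\log_2x$.

The case $y=x$ is understood. By a lower bound of Harper \cite{HarperFluct} and an upper bound of Durkan and Pearce-Crump \cite{DPC}, the largest values of $R_f(x,x)$ almost surely have size $(\log_2x)^{1/4+o(1)}$. We solve the problem for smooth numbers, and find a different exponent.

\begin{thm}\label{thm:main}
Let $f$ be a Steinhaus random multiplicative function. Almost surely,
$$
\limsup_{x\to\infty}\frac{\log\bigl(1+\max_{2\le y\le x}R_f(x,y)\bigr)}{\log_3x}=\frac38.
$$
\end{thm}

The upper bound comes from the following estimates, which also locate the extreme values.

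\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every $\eps>0$, almost surely, for all sufficiently large $x$ and all $2\le y\le x$,
\begin{equation}\label{eq:upper1}
R_f(x,y)\le(\log_2x)^{\eps}\bigl((\log_2x)^{1/4}+u^{3/4}\bigr),
\end{equation}
and moreover
\begin{equation}\label{eq:upper2}
R_f(x,y)\le\frac1{\log_2x}\qquad\text{if }u\ge C\sqrt{\log_2x\log_3x}.
\end{equation}
\end{thm}

Thus values of size $(\log_2x)^{3/8+o(1)}$ occur only when $u=(\log_2x)^{1/2+o(1)}$. Slightly beyond this range the normalised sums tend to zero.

\begin{cor}\label{cor:helson}
Fix $\gamma\ge0$, and let $R_f^{(\gamma)}(x)$ be the maximum of $R_f(x,y)$ over those $y\ge2$ with $u\ge(\log_2x)^\gamma$. If $\gamma>1/2$, then $R_f^{(\gamma)}(x)\to0$ almost surely. If $\gamma<1/2$, then $R_f^{(\gamma)}$ is almost surely unbounded.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:upper2}. If $\gamma<1/2$, then by \eqref{eq:upper1} the range $u<(\log_2x)^\gamma$ contributes an exponent of at most $\max(1/4,3\gamma/4)<3/8$. The exponent in Theorem \ref{thm:main} therefore comes from the complementary range.
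\end{proof}

\subsection{Typical size}

Harper \cite{HarperLow} proved that $\E[R_f(x,x)]\asymp(\log_2x)^{-1/4}$, confirming Helson's conjecture that this mean tends to zero. Gorodetsky and Wong \cite{GW} identified the limiting distribution of the full sum in terms of critical multiplicative chaos. Hardy and Xu \cite{HardyXu} established the analogue $\E[R_f(x,y)]=o(1)$ of Helson's conjecture for smooth numbers, and have also studied the corresponding character sums \cite{HardyXuChar}.

These results concern one pair $(x,y)$ at a time. Corollary \ref{cor:helson} determines, up to the endpoint $\gamma=1/2$, when the saving persists along the whole trajectory of $f$.

\subsection{Almost sure bounds}

The almost sure problem for smooth numbers was studied by Basquin \cite{Basquin}, in the Rademacher model of random signs on the squarefree integers. He obtained bounds of the shape $\Psi(x,y)^{1/2+\eps}$, with more precise forms in certain ranges. At $y=x$ these give $\sqrt x(\log_2x)^{2+\eps}$, a bound also found by Lau, Tenenbaum and Wu \cite{LTW}, which improved on the work of Hal\'asz \cite{Halasz}.

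For the full sum, in both models, Caich \cite{Caich} lowered the exponent to $3/4+\eps$, and Durkan and Pearce-Crump \cite{DPC} lowered it to $1/4+\eps$. Verreault \cite{Verreault} obtained the latter result independently, with $(\log_3x)^{1+\eps}$ in place of $(\log_2x)^\eps$. Buraczewski and Iksanov \cite{BI} have proved a self-normalised law of the iterated logarithm for the full Rademacher sum.

By \eqref{eq:upper1}, the exponent $1/4+\eps$ remains valid throughout $u\le(\log_2x)^{1/3}$. By Theorem \ref{thm:main}, it is not valid for all $y$. We know of no earlier sharp result that is uniform in $y$. We treat only the Steinhaus model, and we do not claim that \eqref{eq:upper1} is sharp for intermediate $u$.

\section{Proof outline}\label{sec:outline}

Write
$$
F_y(s)=\prod_{p\le y}\left(1-\frac{f(p)}{p^s}\right)^{-1},\qquad
\zeta(s,y)=\prod_{p\le y}\left(1-\frac1{p^s}\right)^{-1}.
$$
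The sum $\Psi_f(x,y)$ is governed by $F_y(\sigma+it)$ on a line with $y^{1-2\sigma}\asymp u\log3u$, slightly to the left of the critical line. The lower bound in Theorem \ref{thm:main} comes from very high peaks of this function.

\begin{prop}\label{prop:peaks}
Let $0<\eps<1/10$. Almost surely there are arbitrarily large $y$, and points $s=\sigma+it$, such that
$$
1\le y^{1-2\sigma}\le(\log_2y)^{1/2+2\eps},\qquad|t|\le(\log_2y)^\eps,\qquad
|F_y(s)|^2\ge(\log_2y)^{1-5\eps}\zeta(2\sigma,y)\log y.
$$
\end{prop}

Here is a heuristic explanation of the exponent, in which $L\asymp\log_2x$ and powers of $\log L$ are ignored. For fixed $\sigma$, the normalised mean square of $F_y(\sigma+it)$ is a martingale in $y$. It has size about $L^{-1/2}$ when $y^{1-2\sigma}\asymp1$, so it later reaches a height $\lambda$ with probability at most about $L^{-1/2}/\lambda$. This probability is essentially attained, by a single peak, when $u$ is about $L^{1/2}$. At that stage there are $Lu^{1/2}=L^{5/4}$ effectively distinct choices of $\sigma$. One of them should give $\lambda=L^{3/4}$, and hence $R_f(x,y)=L^{3/8}$. Section \ref{sec:lower} makes this precise by a second moment argument. We then pass from the Euler product to the sums through the Mellin transform, as in \cite{Halasz}.

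For the upper bound, the usual method \cite{Caich,DPC} bounds a quadratic variation and then applies a martingale inequality, at the cost of a factor $L^{1/2}$. Applied to a peak, this would lose far too much. We therefore cut the line $\Re s=\sigma$ into short windows, and set aside the boundedly many windows with the largest contributions. Section \ref{sec:windows} proves two estimates. No window contributes more than about $u^{3/4}$, by a barrier argument of the kind used by Harper \cite{HarperLow}. The remaining contributions have square sum at most about $L^{-1/2}$, because distant windows are nearly independent once the small primes are fixed.

In Section \ref{sec:block} we reveal one further thin block of primes. The exceptional windows are estimated by the triangle inequality, and the martingale inequality is applied to the others only. We control the quadratic variation by the conditional block moment argument of Durkan and Pearce-Crump \cite{DPC}, applied after the exceptional frequencies have been removed. Summing over blocks gives Theorem \ref{thm:upper}.

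\section{Preliminaries}\label{sec:prelim}

Let $\CF_y=\sigma(f(p):p\le y)$, and write $\tau_r$ for the $r$-fold divisor function. Fix $0<\eps<1/10$ and an integer $r\ge10/\eps$. Implied constants may depend on $\eps$ and $r$. The parameter $L$ runs through large powers of two, and
$$
M=(\log L)^3,\qquad T=\exp(LM).
$$
A statement holds \emph{eventually} if almost surely it holds for all sufficiently large $L$. By the Borel--Cantelli lemma, it suffices that it fail with probability $O(L^{-c})$ for some $c>0$.

\subsection{Probabilistic tools}

We use Doob's inequalities freely. We use the Berry--Esseen theorem in the following form: a sum of independent centred real variables, each bounded by $b$ and with total variance $V$, has distribution function within $O(b/\sqrt V)$ of that of $N(0,V)$.

Orthogonality and the Cauchy--Schwarz inequality give the standard bound
\begin{equation}\label{eq:hyper}
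\E\Bigl|\sum_na_nf(n)\Bigr|^{2k}\le\Bigl(\sum_n|a_n|^2\tau_k(n)\Bigr)^k
\end{equation}
for summable $(a_n)$ and integers $k\ge1$. If $(Z_n)$ are complex martingale differences and $|Z_n|\le S_n$ with $S_n$ predictable, then the Azuma--Hoeffding inequality, applied to real and imaginary parts, gives
\begin{equation}\label{eq:azuma}
\P\Bigl(\max_m\Bigl|\sum_{n\le m}Z_n\Bigr|\ge\lambda,\ \sum_nS_n^2\le Q\Bigr)\le4e^{-\lambda^2/(4Q)}.
\end{equation}

\begin{lem}\label{lem:moments}
Let $\sigma\ge2/5$, and let $c_i,t_i$ be real with $\sum_i|c_i|\le B$. For any finite set $\mathcal P$ of primes,
$$
\E\prod_i\prod_{p\in\mathcal P}\bigl|1-f(p)p^{-\sigma-it_i}\bigr|^{-2c_i}
\asymp_B\exp\Bigl(\sum_{p\in\mathcal P}p^{-2\sigma}\Bigl|\sum_ic_ip^{-it_i}\Bigr|^2\Bigr).
$$
\end{lem}

\begin{proof}
The factor at $p$ is $\asymp_B1$. By Taylor expansion its mean is $1+p^{-2\sigma}|\sum_ic_ip^{-it_i}|^2+O_B(p^{-3\sigma})$, and the errors are summable.
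\end{proof}

\subsection{Number-theoretic estimates}

Suppose that $\exp(e^{L/2})\le z\le y$, $1\le y^{1-\beta}\le L^3$ and $|h|\le T^3$. The prime number theorem \cite[Theorem 6.9]{MV} and partial summation give
\begin{equation}\label{eq:pnt}
\sum_{z<p\le y}p^{-\beta-ih}=\int_{\log z}^{\log y}e^{(1-\beta-ih)v}\frac{\dee v}v+O(T^{-10}).
\end{equation}
Since $e^{(1-\beta)v}/v$ is convex, integration by parts shows that, for $h\ne0$,
\begin{equation}\label{eq:osc}
\sum_{z<p\le y}p^{-\beta-ih}\ll\frac1{|h|}\left(\frac{z^{1-\beta}}{\log z}+\frac{y^{1-\beta}}{\log y}\right)+T^{-10}.
\end{equation}

Let $\alpha=\alpha(x,y)$ minimise $x^\beta\zeta(\beta,y)$ over $\beta>0$, so that
\begin{equation}\label{eq:saddle}
\sum_{p\le y}\frac{\log p}{p^\alpha-1}=\log x.
\end{equation}
The difference $\log y-\sum_{p\le y}(\log p)/(p-1)$ tends to Euler's constant, so $\alpha<1$ when $x\ge y$ and $y$ is large. Hildebrand and Tenenbaum \cite{HT} proved that
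\begin{equation}\label{eq:HT}
\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{(1+(\log x)/y)\log x\log y}}\qquad(2\le y\le x),
\end{equation}
and that
\begin{equation}\label{eq:alpha}
y^{1-\alpha}\asymp u\log3u\qquad((\log x)^2\le y\le x).
\end{equation}

For $s=\sigma+it$ with $\sigma>0$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\int_\R\frac{|F_y(s)|^2}{|s|^2}\dee t=2\pi\int_1^\infty\frac{|\Psi_f(x,y)|^2}{x^{1+2\sigma}}\dee x.
\end{equation}
For $0<\sigma,\delta\le1$, averaging Perron's formula gives
\begin{equation}\label{eq:perron}
\frac1\delta\int_0^\delta\Psi_f(xe^v,y)\dee v=\frac1{2\pi}\int_\R F_y(s)x^sw(s)\dee t,
\end{equation}
where $w(s)=(e^{\delta s}-1)/(\delta s^2)\ll\min(|s|^{-1},\delta^{-1}|s|^{-2})$. When $\delta=1/T$, we denote the left side by $\widetilde\Psi_f(x,y)$.

\subsection{Cells and prime blocks}

A \emph{cell} is a triple $(\Lambda,a,\sigma)$ in which $\Lambda\in[1,L^2]$ is a power of two, $\sigma\le1/2$, and
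$$
\log_2a\in[L,4L]\cap\Lambda^{-1}\Z,\qquad
(1-2\sigma)\log a\in\Lambda^{-1/2}\Z,\qquad
C_0^{-1}\le\frac{a^{1-2\sigma}}\Lambda\le C_0.
$$
Here $C_0$ is a large absolute constant, determined by \eqref{eq:alpha}. There are $O(L\Lambda^{3/2})$ cells with a given $\Lambda$, and $O(L^4)$ cells in all.

The \emph{block} of the cell is $(a,b]$, where $\log_2b=\log_2a+2/\Lambda$. On the block $p^{1-2\sigma}\asymp\Lambda$, and so
\begin{equation}\label{eq:thin}
\sum_{a<p\le b}p^{-2\sigma}\ll1.
\end{equation}
The cell is \emph{deep} if $\Lambda\ge C_1L^{1/2}(\log L)^{3/2}$, where the absolute constant $C_1$ is chosen in Lemma \ref{lem:largest}. We put
$$
N=\left(\frac{\zeta(2\sigma,a)}{\Lambda^{1/2}\log a}\right)^{1/2},\qquad
K=\begin{cases}L^{-2},&\text{if the cell is deep},\\L^{1/4}+\Lambda^{3/4},&\text{otherwise}.\end{cases}
$$

\section{Reduction to smoothed sums with large $y$}\label{sec:reduction}

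When $u$ is large, it is enough to take absolute values in \eqref{eq:perron} near the line $\sigma=\alpha/2$. Hardy and Xu \cite{HardyXu} use this idea to bound the first moment.

\begin{prop}\label{prop:small}
Almost surely, $R_f(x,y)\le(\log x)^{-1/5}$ for all sufficiently large $x$ and all $y\ge2$ with $u\ge\log_2x\log_3x$.
\end{prop}

\begin{proof}
Since $(k+\frac12)^2\le(k+\frac14)(k+1)$, induction gives $\tau_{1/2}(p^k)^2\le\tau_{1/4}(p^k)$. Hence
$$
\E|1-f(p)p^{-s}|^{-1}=\sum_{k\ge0}\tau_{1/2}(p^k)^2p^{-2k\sigma}\le(1-p^{-2\sigma})^{-1/4}.
$$
It follows that $\zeta(2\sigma,y)^{-1/4}\int|F_y(s)w(s)|\dee t$ is a nonnegative supermartingale in $y$. Its initial value is $O(\log(2/\sigma\delta))$. Let $X$ run through the numbers $\exp(2^k)$, and let $\sqrt X<x\le X$.

First fix $y$. By Tijdeman \cite{Tijdeman}, distinct $y$-smooth integers $3\le n<n'$ satisfy $n'-n\ge n(\log n)^{-O_y(1)}$. So, with $\delta$ a suitable negative power of $\log X$, the left side of \eqref{eq:perron} equals $\Psi_f(n,y)$ at every $y$-smooth $n\le X$. Take $\sigma=1/\log X$. Markov's inequality and Borel--Cantelli give, almost surely,
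$$
\Psi_f(x,y)\ll_{f,y}(\log x)^{\pi(y)/4}(\log_2x)^3.
$$
As $\Psi(x,y)\gg_y(\log x)^{\pi(y)}$, this settles any bounded range of $y$.

Now let $y\ge y_0$, where $y_0$ is large and $\pi(y_0)\ge64$. With $\delta=1/(2X)$, the left side of \eqref{eq:perron} equals $\Psi_f(n,y)$ at all integers $n\le X$. Apply Doob's inequality for each $\sigma\in(0,1]$ that is a multiple of $1/\log X$. Outside an event of probability $O(1/\log X)$, all these supermartingales stay below $(\log X)^3$. Choosing $0\le\sigma-\alpha/2\le1/\log X$ and using \eqref{eq:HT}, we obtain
$$
R_f(x,y)\ll\zeta(\alpha,y)^{-1/4}(\log x)^{7/2}.
$$

It remains to check that $\zeta(\alpha,y)\gg(\log x)^{16}$. If $\alpha\le(\log x)^{-1/4}$, the first $64$ Euler factors suffice. Otherwise we use \eqref{eq:saddle}, which gives $\log\zeta(\alpha,y)\ge\sum_{p\le y}p^{-\alpha}\gg\alpha u$. If $u\ge\sqrt{\log x}$, then $\alpha u\ge(\log x)^{1/4}$. If $u<\sqrt{\log x}$, then $\alpha\ge1/2$ by \eqref{eq:alpha}, and $\alpha u\gg\log_2x\log_3x$.
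\end{proof}

\begin{lem}\label{lem:unsmooth}
Eventually, $|\widetilde\Psi_f(x,y)-\Psi_f(x,y)|\le\sqrt x\,T^{-1/5}$ for all $y$ and all $x$ with $2L\le\log_2x<4L$.
\end{lem}

\begin{proof}
Let $X$ be the power of two with $X/4<x\le X/2$. For $0\le v\le1/T$, the integers in $(x,xe^v]$ form a disjoint union of $O(\log X)$ dyadic intervals $I\subset(0,X]$ of length at most $2X/T$. Summing over all such dyadic intervals, by Doob's inequality and \eqref{eq:hyper},
$$
\sum_I\E\max_y\Bigl|\sum_{\substack{n\in I\\P(n)\le y}}f(n)\Bigr|^4
\ll\sum_I\Bigl(\sum_{n\in I}\tau_2(n)\Bigr)^2
\ll\frac{X\log X}T\sum_{n\le X}\tau_2(n)^2\ll\frac{X^2(\log X)^4}T.
$$
Thus all the maxima are at most $\sqrt X\,T^{-0.22}$, except with probability $O(T^{-0.12}(\log X)^4)$. Since $\log X\ll e^{4L}=T^{o(1)}$, a union bound over $X$ finishes the proof.
\end{proof}

\section{The Euler product near the critical line}\label{sec:critical}

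For $B\ge0$, put
$$
W(z;B)=\frac1{\log z}\int_{|t|\ge B}\frac{|F_z(\frac12+it)|^2}{|\frac12+it|^2}\dee t,\qquad W(z)=W(z;0).
$$
We quote two results. Harper \cite[Section 4.1]{HarperLow} proved that, for large $z$,
$$
\E\biggl[\Bigl(\frac1{\log z}\int_{-1/2}^{1/2}|F_z(\tfrac12+it)|^2\dee t\Bigr)^{2/3}\biggr]\ll(\log_2z)^{-1/3}.
$$
By translation invariance in law and subadditivity, this gives
\begin{equation}\label{eq:harper}
\E[W(z;B)^{2/3}]\ll(1+B)^{-1/3}(\log_2z)^{-1/3}.
\end{equation}
By Gorodetsky and Wong \cite[Theorem 1.1 and Corollary 1.2]{GW}, there is an almost surely positive random variable $W_\infty$ such that
\begin{equation}\label{eq:GW}
(\log_2z)^{1/2}W(z)\longrightarrow W_\infty\quad\text{in probability}.
\end{equation}

Let $\CB(t)$ be the event that
$$
|F_z(\tfrac12+it)|\le L^2(2+|t|)\log z\qquad\text{for all }2\le z\le\exp(e^{L/2}).
$$

\begin{lem}\label{lem:barrier}
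Eventually, $W(z)\le L^{-1/2+\eps}$ for all $z\ge\exp(e^{L/2})$. Also, almost surely,
\begin{equation}\label{eq:barrier}
|F_z(\tfrac12+it)|\ll_f(2+|t|)\log z\log_2(10z)\qquad(z\ge2,\ t\in\R).
\end{equation}
In particular, eventually $\CB(t)$ holds for all $t$.
\end{lem}

\begin{proof}
The process $W(z)\log z/\zeta(1,z)\asymp W(z)$ is a nonnegative martingale, so its $2/3$ power is a supermartingale. By \eqref{eq:harper}, the first claim fails with probability $O(L^{-2\eps/3})$.

On a unit interval, $\sup|F_z|^2\le\int(|F_z|^2+2|F_zF_z'|)$, and the right side has mean $O((\log z)^2)$. The supremum is a submartingale in $z$. Hence, for $n\in\Z$ and $k\ge1$,
$$
\P\Bigl(\max_{z\le\exp(e^k)}\ \sup_{n\le t\le n+1}|F_z(\tfrac12+it)|>(2+|n|)ke^k\Bigr)\ll\frac1{(2+|n|)^2k^2}.
$$
This is summable over $n$ and $k$, which proves \eqref{eq:barrier}.
\end{proof}

The next lemma gains one factor $L^{-1/2}$ from the barrier, and another from fixing the size of the Euler product.

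\begin{lem}\label{lem:ballot}
Let $a\ge\exp(e^L)$, and let $s_1,s_2$ lie within $e^{-2L/3}$ of $s_0=\frac12+it$. Put $H=|F_a(s_1)F_a(s_2)|$. For any interval $J$ of length $|J|\ge1$,
$$
\E\bigl[H\ind_{\CB(t)}\ind_{\log|F_a(s_1)|\in J}\bigr]\ll\frac{|J|\log(L(2+|t|))}L\,\E[H].
$$
\end{lem}

\begin{proof}
Let $\Q$ have density $H/\E[H]$, and put $z_1=\exp(e^{L/2})$ and $z_2=\exp(e^{2L/3})$. Under $\Q$ the variables $f(p)$ are independent. For $p\le z_2$, the density of $f(p)$ is $\asymp1$ and equals
$$
1+2\Re(f(p)p^{-s_0})+O\bigl(p^{-1}+e^{-2L/3}p^{-1/2}\log p\bigr).
$$
So $-\log|1-f(p)p^{-s_0}|$ has variance $\asymp1/p$ and mean $1/p+O(p^{-3/2}+e^{-2L/3}p^{-1}\log p)$. For $z\le z_1$ we may therefore write
$$
\log|F_z(s_0)|=\log_2z+S_z+O(1),
$$
where $S_z$ is a walk with bounded, centred, independent steps.

The event $\CB(t)$ implies $\mathcal A=\{\max_{z\le z_1}S_z\le B\}$, for some $B\asymp\log(L(2+|t|))$. Let $B'$ be $B$ plus a bound for the steps, and stop the walk when it first exceeds $B$. Optional stopping gives the first inequality in
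$$
B'\ge\E_\Q[(B'-S_{z_1})^+\ind_{\mathcal A}]\ge\Q(\mathcal A)\,\E_\Q[(B'-S_{z_1})^+]\gg\Q(\mathcal A)\sqrt L.
$$
The second is Harris's inequality, as both factors are decreasing functions of the steps. The third follows from the Berry--Esseen theorem.

Now condition on all $f(p)$ with $p\notin(z_1,z_2]$. Then $\log|F_a(s_1)|$ is a constant plus a sum of bounded independent variables with total variance $\asymp L$. By the Berry--Esseen theorem it lies in $J$ with probability $O(|J|/\sqrt L)$.
\end{proof}

\section{Frequency windows}\label{sec:windows}

Given a cell, write $s=\sigma+it$ and put
$$
z=a^{1/M},\qquad\ell=\frac{\Lambda M}{\log a}.
$$
Then $0\le(1-2\sigma)\log z\le3(\log L)^{-2}$, and so $\zeta(2\sigma,z)\asymp\log z$. The \emph{windows} are the intervals $I_j=[j\ell,(j+1)\ell)$ that meet $[-T^2,T^2]$. Define
$$
Y_j=\frac1N\int_{I_j}\frac{|F_a(s)|}{|s|}\dee t.
$$
Let $\CJ$ be the set of indices of the $2r$ largest $Y_j$, with ties broken by index.

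\begin{prop}\label{prop:windows}
Eventually, in every cell,
\begin{equation}\label{eq:windows}
\sum_{j\in\CJ}Y_j\le L^{2\eps}K,\qquad\sum_{j\notin\CJ}Y_j^2\le L^{4\eps-1}K^2.
\end{equation}
\end{prop}

This follows at once from Lemmas \ref{lem:trimmed} and \ref{lem:largest} below. Both depend on the fact that a peak of $F_a$ is much narrower than a window. To express this, let
$$
\kappa(h)=\exp\Bigl(-\frac12\sum_{z<p\le a}\frac{1-\cos(h\log p)}{p^{2\sigma}}\Bigr).
$$

\begin{lem}\label{lem:narrow}
We have $\displaystyle\int_{-\ell}^{\ell}\kappa(h)\dee h\ll\frac{M^3}{\Lambda^{1/2}\log a}=\frac{M^3N^2}{\zeta(2\sigma,a)}$.
\end{lem}

\begin{proof}
Keep only the primes in $(a^{1-1/M},a]$, on which $p^{1-2\sigma}\asymp\Lambda$, and put $\theta=h\log a$. Since
$$
\int_{1-1/M}^1(1-\cos\theta v)\dee v\gg M^{-1}\min(1,\theta^2/M^2),
$$
formula \eqref{eq:pnt} gives $\kappa(h)\ll\exp(-c\Lambda M^{-1}\min(1,\theta^2/M^2))$. The integral of this over $|\theta|\le\Lambda M$ is $\ll M^{3/2}\Lambda^{-1/2}+\Lambda Me^{-c\Lambda/M}\ll M^3\Lambda^{-1/2}$.
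\end{proof}

\subsection{The trimmed square sum}

\begin{lem}\label{lem:trimmed}
Eventually, $\sum_{j\notin\CJ}Y_j^2\ll L^{-1/2+2\eps}$ in every cell.
\end{lem}

\begin{proof}
We first bound $V=(\log z)^{-1}\int_\R|F_z(s)/s|^2\dee t$. Considering separately $\log x\le(\log L)^2\log z$ and the opposite range, we find
$$
x^{1-2\sigma}\le e^3+e^{-(\log L)^2/2}x^{1/\log z}\qquad(x\ge1).
$$
So \eqref{eq:parseval} gives $V\ll W(z)+e^{-(\log L)^2/2}V'$, where $V'\ge0$ and
$$
\E[V']\ll\frac{\zeta(1-1/\log z,z)}{\log z}\ll1.
$$
By Lemma \ref{lem:barrier} and Markov's inequality, eventually
\begin{equation}\label{eq:V}
V\ll L^{-1/2+\eps}\qquad\text{in every cell}.
\end{equation}

Put $G=F_a/F_z$. Let $j_1,\dots,j_r$ be distinct indices of the same parity, and let $t_k,t_k'\in I_{j_k}$. Apply Lemma \ref{lem:moments} to these $2r$ points, with every $c_i=1/2$. Points in different windows are at least $\ell$ apart, so their cross terms are $O(1)$ by \eqref{eq:osc}. Hence
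$$
\E\prod_{k\le r}|G(\sigma+it_k)G(\sigma+it_k')|\ll\prod_{k\le r}\frac{\zeta(2\sigma,a)}{\log z}\kappa(t_k-t_k').
$$
We integrate this against the factors $|F_z(s)/s|$, using $2|AB|\le|A|^2+|B|^2$ within each window and then Lemma \ref{lem:narrow}. The result is
$$
\E[Y_{j_1}^2\cdots Y_{j_r}^2\mid\CF_z]\ll\prod_{k\le r}\frac{M^3}{\log z}\int_{I_{j_k}}\frac{|F_z(s)|^2}{|s|^2}\dee t.
$$

Fix a parity, and let $\Sigma$ be the sum of $Y_{j_1}^2\cdots Y_{j_r}^2$ over all such ordered tuples. Then $\E[\Sigma\mid\CF_z]\ll(M^3V)^r$. The probability that $V$ satisfies the bound in \eqref{eq:V} and $\Sigma>L^{(-1/2+2\eps)r}$ is therefore $O(M^{3r}L^{-10})$. Summing over the $O(L^4)$ cells, we see that eventually $\Sigma\le L^{(-1/2+2\eps)r}$ for every cell and both parities.

If $q_1\ge q_2\ge\cdots$ are the numbers $Y_j^2$ of the chosen parity, then $\Sigma\ge(\sum_{i\ge r}q_i)^r$, because each index of a tuple has to avoid at most $r-1$ others. Removing $r-1$ terms of each parity thus leaves a sum of at most $2L^{-1/2+2\eps}$. Removing the $2r$ largest terms leaves no more than this.
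\end{proof}

\subsection{The largest windows}

\begin{lem}\label{lem:largest}
Eventually, $\max_jY_j\ll L^\eps\Lambda^{3/4}$ in every cell. If $C_1$ is large enough, then eventually $\sum_jY_j^2\ll L^{-6}$ in every deep cell.
\end{lem}

\begin{proof}
Write $Z=\zeta(2\sigma,a)$ and $H_0=Z\log a$. Then $\sqrt{H_0}/N=\Lambda^{1/4}\log a$ and $N\sqrt{H_0}=Z\Lambda^{-1/4}$.

Since $\E|F_a(s)|^2=Z$, the points with $|F_a(s)|^2>L^{20}H_0$ make a contribution to $\sum_jY_j$ whose mean is
$$
\ll\frac{Z\log T}{L^{10}N\sqrt{H_0}}\ll L^{-8}.
$$
Eventually this contribution is at most $L^{-3}$ in every cell, and we discard these points.

The points with $|F_a(s)|^2<L^{-20}H_0$ contribute $O(\ell L^{-10}\Lambda^{1/4}\log a)=O(1)$ to each $Y_j$. By Lemma \ref{lem:barrier}, for the first claim it is now enough to bound the contribution $Y_j'$ of those $t$ for which $\CB(t)$ holds and $L^{-20}\le|F_a(s)|^2/H_0\le L^{20}$.

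Write $(Y_j')^2$ as a double integral over $t$ and $t'$, and keep the restrictions on $t$ only. Lemma \ref{lem:moments} gives $\E|F_a(\sigma+it)F_a(\sigma+it')|\ll Z\kappa(t-t')$. Both points lie within $e^{-2L/3}$ of $\frac12+it$, so Lemma \ref{lem:ballot} applies with $|J|=20\log L$. With Lemma \ref{lem:narrow}, we obtain
$$
\sum_j\E[(Y_j')^2]\ll\frac{M^3\log L}L\int_\R\frac{\log(L(2+|t|))}{|s|^2}\dee t\ll\frac{M^4}L.
$$
Thus $\max_jY_j'>L^\eps\Lambda^{3/4}$ has probability $O(M^4L^{-1-2\eps}\Lambda^{-3/2})$. There are $O(L\Lambda^{3/2})$ cells for each of $O(\log L)$ values of $\Lambda$. The total probability is $O(M^5L^{-2\eps})$, which proves the first claim.

Now suppose that the cell is deep, and put $\Delta=\log(Z/\log a)$. The primes in $(a^{1-1/\log L},a]$ show that
$$
\Delta\ge\sum_{p\le a}(p^{-2\sigma}-p^{-1})-O(1)\ge\frac{c\Lambda}{\log L}\ge cC_1\sqrt{L\log L},
$$
with $c>0$ absolute. Take $\beta=\sqrt{(\log L)/L}$. By Lemma \ref{lem:moments},
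$$
\E\bigl[|F_a(s)|^2\ind_{|F_a(s)|^2\le L^{20}H_0}\bigr]\ll(L^{20}H_0)^\beta Z^{(1-\beta)^2}
\ll Z(\log a)^{\beta^2}e^{-\beta\Delta/2}\le ZL^{4-cC_1/2}.
$$
Apply the Cauchy--Schwarz inequality in each window, and note that $\ell Z/N^2=\Lambda^{3/2}M\le L^4$. The square sum of the contributions not yet discarded then has mean $O(L^{8-cC_1/2})$. This is $O(L^{-12})$ if $C_1\ge40/c$, and Markov's inequality finishes the proof.
\end{proof}

\section{The upper bound}\label{sec:block}

\subsection{The increment over one block}

\begin{prop}\label{prop:block}
Eventually, for every cell, all $1\le x\le a^{L^2}$ and all $a\le y\le b$,
$$
|\widetilde\Psi_f(x,y)-\widetilde\Psi_f(x,a)|\ll L^{3\eps}Kx^\sigma N.
$$
\end{prop}

\begin{proof}
Fix a cell. The event \eqref{eq:windows} belongs to $\CF_a$. By Proposition \ref{prop:windows}, it suffices to show that this event holds and the conclusion fails with probability $O(L^{-5})$. Norms $\|\cdot\|_q$ below are conditional on $\CF_a$, and are estimated on that event.

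Let $\Omega$ be the union of the windows $I_j$ with $j\notin\CJ$. With $\delta=1/T$, define
$$
h_y(v)=\frac1{2\pi N}\int_\Omega F_y(s)w(s)e^{itv}\dee t,\qquad h^*(v)=\max_{a\le y\le b}|h_y(v)|.
$$
By \eqref{eq:perron}, $\widetilde\Psi_f(x,y)/(x^\sigma N)$ is $h_y(\log x)$ plus the corresponding integral over $\R\setminus\Omega$.

\emph{Frequencies outside $\Omega$.} Doob's inequality, \eqref{eq:hyper} and \eqref{eq:thin} give
$$
\Bigl\|\max_{a\le y\le b}|F_y(s)/F_a(s)|\Bigr\|_{2r}\ll1.
$$
By the inequalities of Minkowski and Markov, the windows in $\CJ$ contribute at most $L^{3\eps}K$, for all $x$ and $y$, except with probability $O(L^{-20})$.

Unconditionally, $\E\max_{y\le b}|F_y(s)|\ll\zeta(2\sigma,a)^{1/2}\le e^{3L}N$. Hence, except with probability $O(T^{-1/3})$, the range $|t|>T^2$ contributes at most $T^{-1/2}$, and
\begin{equation}\label{eq:crude}
|h_y(v)|+|h_y'(v)|\le T^3\qquad(v\in\R,\ a\le y\le b).
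\end{equation}

\emph{Local mean squares.} Put $D=(\log a)/\Lambda$, and let $J$ be any interval of length $D$. As in Gallagher's lemma \cite{Gallagher}, majorise $\ind_J$ by a Fej\'er kernel whose Fourier transform is $O(D)$ and is supported on $[-1/D,1/D]$. Since $1/D\le\ell$, only equal or adjacent windows interact. Therefore
\begin{equation}\label{eq:local}
\frac1D\int_J|h_a(v)|^2\dee v\ll\sum_{j\notin\CJ}Y_j^2\le L^{4\eps-1}K^2.
\end{equation}

We next use the block moment argument of \cite{DPC}. We have
$$
h_y(v)=\sum_nf(n)n^{-\sigma}h_a(v-\log n),
$$
where $n$ runs over the integers composed of primes in $(a,y]$. Given $\CF_a$, this is a martingale in $y$. By Doob's inequality and \eqref{eq:hyper},
$$
\|h^*(v)\|_{2r}^2\ll\sum_n\tau_r(n)n^{-2\sigma}|h_a(v-\log n)|^2,
$$
where now $n$ is composed of primes in $(a,b]$. By \eqref{eq:thin}, $\sum_n\tau_r(n)n^{-2\sigma}\ll1$. Minkowski's inequality and \eqref{eq:local}, applied to the translates of $J$, give
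$$
\Bigl\|\frac1D\int_Jh^*(v)^2\dee v\Bigr\|_r\ll L^{4\eps-1}K^2.
$$
Cover $[-L^2\log a,L^2\log a]$ by $O(L^4)$ intervals $J$. Since $\eps r\ge10$, except with probability $O(L^{-6})$ all of them satisfy
\begin{equation}\label{eq:localmax}
\frac1D\int_Jh^*(v)^2\dee v\le L^{5\eps-1}K^2.
\end{equation}

\emph{The martingale inequality.} Fix $0\le v\le L^2\log a$. The increment of $h_y(v)$ at a prime $p$ of the block is $\sum_{k\ge1}f(p)^kp^{-k\sigma}h_{p-}(v-k\log p)$. Its modulus is at most the predictable quantity
$$
S_p=\sum_{k\ge1}p^{-k\sigma}|h_{p-}(v-k\log p)|.
$$
Suppose that \eqref{eq:crude} and \eqref{eq:localmax} hold. Then $S_p\le p^{-\sigma}h^*(v-\log p)+2T^3p^{-2\sigma}$. Divide the range of $\log p$ into intervals of length $T^{-4}$. On each of them, $\sum p^{-2\sigma}\ll T^{-4}/D$ by \eqref{eq:pnt}, and $h^*$ varies by at most $1/T$. Since $\log(b/a)\ll D$, it follows that
$$
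\sum_{a<p\le b}S_p^2\ll\frac1D\int_{\log a}^{1+\log b}h^*(v-v')^2\dee v'+\frac1T\ll L^{5\eps-1}K^2.
$$
By \eqref{eq:azuma}, the probability that this holds and $\max_y|h_y(v)-h_a(v)|>L^{3\eps}K$ is $O(\exp(-cL^{1+\eps}))$. Take a union over the multiples $v$ of $T^{-4}$ in the range, which number at most $T^5=\exp(5LM)$. The bound extends to all $v$ by \eqref{eq:crude}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $x$ be large, and choose $L$ with $2L\le\log_2x<4L$. Put $y_*=x^{1/(\log_2x\log_3x)}$. Proposition \ref{prop:small} covers $y\le y_*$. For $y_*^{1/8}\le y\le x$, define
$$
\Phi(y)=\frac{\min_{\beta>0}x^\beta\zeta(\beta,y)}{\sqrt{\log x\log y}},\qquad
\varrho(y)=\frac{|\Psi_f(x,y)|}{\sqrt{\Phi(y)}}.
$$
By \eqref{eq:HT} and \eqref{eq:alpha}, $\varrho(y)\asymp R_f(x,y)$.

Let $y_*<y\le x$ and $\alpha=\alpha(x,y)$. Choose a power of two $\Lambda$, and then $\log_2a\in\Lambda^{-1}\Z$, with
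$$
\Lambda\le u\log3u<2\Lambda,\qquad\Lambda^{-1}\le\log_2y-\log_2a<2\Lambda^{-1}.
$$
Define $\sigma$ by letting $(1-2\sigma)\log a$ be the largest multiple of $\Lambda^{-1/2}$ not exceeding $(1-\alpha)\log a$. By \eqref{eq:alpha}, $(\Lambda,a,\sigma)$ is a cell if $C_0$ is large enough. Also $y^{1/8}\le a<y\le b$ and $x\le a^{L^2}$.

The function $\beta\mapsto\log(x^\beta\zeta(\beta,y))$ is stationary at $\alpha$. Its second derivative is $O(\Lambda(\log y)^2)$ on $[\alpha,2\sigma]$, an interval of length at most $1/(\Lambda^{1/2}\log a)$. Hence
$$
x^{2\sigma}N^2\ll\frac{x^\alpha\zeta(\alpha,y)}{\Lambda^{1/2}\log y}\ll\Phi(y).
$$
Moreover $x^\alpha=x(y^{1-\alpha})^{-u}\ge x\exp(-O(L(\log L)^2))$, so $\sqrt x\,T^{-1/5}\le L^{-2}\sqrt{\Phi(y)}$. Finally, since $\alpha<1$ and $\sum_{a<p\le y}p^{-\alpha}\gg1$,
$$
\frac{\Phi(a)}{\Phi(y)}\le\frac{\zeta(\alpha,a)}{\zeta(\alpha,y)}\left(\frac{\log y}{\log a}\right)^{1/2}
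\le\exp\Bigl(-\frac12\sum_{a<p\le y}p^{-\alpha}+o(1)\Bigr)\le\theta^2
$$
for an absolute constant $\theta<1$. Proposition \ref{prop:block} and Lemma \ref{lem:unsmooth} now give
$$
\varrho(y)\le\theta\varrho(a)+O(L^{3\eps}K).
$$

Replace $y$ by $a$, and repeat until the smoothness parameter is at most $y_*$. At that point $\varrho\ll(\log x)^{-1/5}$. Each step increases $u$ by at most $u(e^{2/\Lambda}-1)=O(1)$, and $\Lambda\ll u\log L$ at each step. Therefore
$$
\varrho(y)\ll L^{4\eps}\sum_{k\ge0}\theta^k\bigl(L^{1/4}+(u+k)^{3/4}\bigr)\ll L^{4\eps}(L^{1/4}+u^{3/4}).
$$
As $\eps$ is arbitrary, this proves \eqref{eq:upper1}. If $u\ge C\sqrt{\log_2x\log_3x}$, with $C$ large in terms of $C_1$, then every cell in the iteration is deep. In that case $\varrho(y)\ll L^{3\eps-2}$, which proves \eqref{eq:upper2}. \qed

\section{The lower bound}\label{sec:lower}

In this section $z$ is any number with $L\le\log_2z\le2L$. Define the \emph{depth} $d(t)$ by
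$$
|F_z(\tfrac12+it)|^2=e^{-d(t)}(\log z)^2.
$$

\subsection{The mass at depth about $L^{1/2}$}

Put $\eta=(\log L)^{-3/2}$. Call $t$ \emph{admissible} if $|t|\le M$, if $L^{1/2-\eps}\le d(t)\le L^{1/2+\eps}$, and if
\begin{equation}\label{eq:stable}
|F_z(s)|\ge e^{-1}|F_z(\tfrac12+it)|\qquad\text{whenever }|s-\tfrac12-it|\le\eta/\log z.
\end{equation}
Call $z$ \emph{good} if
$$
\frac1{\log z}\int_{t\text{ admissible}}|F_z(\tfrac12+it)|^2\dee t\ge\frac1{M\sqrt L}.
$$
This event belongs to $\CF_z$.

\begin{lem}\label{lem:good}
As $L\to\infty$, the probability that $z$ is good tends to one, uniformly in $z$.
\end{lem}

\begin{proof}
By \eqref{eq:harper} and \eqref{eq:GW}, with probability $1-o(1)$ we have $W(z)-W(z;M)\ge L^{-1/2}/\log L$. It suffices to show that the inadmissible $|t|\le M$ contribute $o(L^{-1/2}/\log L)$ to $W(z)$, with probability $1-o(1)$.

By Lemma \ref{lem:barrier} we may assume that $\CB(t)$ holds and $d(t)\ge-5\log L$ for all $|t|\le M$. By Lemma \ref{lem:ballot}, the points with these properties and with $d(t)<L^{1/2-\eps}$ have expected contribution $O(L^{-1/2-\eps}\log L)$. For large depths, Lemma \ref{lem:moments} with $\beta=L^{-1/2}$ gives
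$$
\E\bigl[|F_z(\tfrac12+it)|^2\ind_{d(t)>L^{1/2+\eps}}\bigr]
\ll e^{-\beta L^{1/2+\eps}}(\log z)^{2\beta+(1-\beta)^2}\ll e^{-L^\eps}\log z.
$$

It remains to treat \eqref{eq:stable}. Put $s_0=\frac12+it$ and $g(s)=\log F_z(s)-\log F_z(s_0)$. Let $\Q$ have density proportional to $|F_z(s_0)|^2$. On the circle $|s-s_0|=1/\log z$, the term of $g(s)$ belonging to $p$ is $O(p^{-1/2}\log p/\log z)$, and its $\Q$-mean is $O(p^{-1}\log p/\log z)$. These terms are independent, so $\E_\Q[e^{|g(s)|}]\ll1$ by Hoeffding's lemma. By Jensen's inequality, the average $\bar g$ of $|g|$ over the circle satisfies $\E_\Q[e^{\bar g}]\ll1$.

Since $g(s_0)=0$, Cauchy's formula gives $|g(s)|\le2\eta\bar g$ on the disc in \eqref{eq:stable}. So \eqref{eq:stable} fails with $\Q$-probability $O(e^{-1/(2\eta)})=O(1/L)$, and such points have expected contribution $O(1/L)$. Markov's inequality completes the proof.
\end{proof}

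\subsection{Creating a peak}

Let $\mathcal A_z$ be the event that there are $z^M\le y\le z^{2M}$ and $s=\sigma+it$ with
$$
1\le y^{1-2\sigma}\le L^{1/2+2\eps},\qquad|t|\le2M,\qquad|F_y(s)|^2\ge L^{1-4\eps}\zeta(2\sigma,y)\log y.
$$

\begin{lem}\label{lem:peak}
If $L$ is large and $z$ is good, then $\P(\mathcal A_z\mid\CF_z)\ge\frac12L^{-1+\eps}$.
\end{lem}

\begin{proof}
All probabilities in this proof are conditional on $\CF_z$. Divide the line into intervals of length $1/\log z$. In each interval containing an admissible point, choose one whose depth is within $1$ of the infimum there. Keeping either the odd or the even intervals, we obtain admissible points $t_i$, at least $1/\log z$ apart, whose depths satisfy
\begin{equation}\label{eq:mass}
\sum_ie^{-d_i}\gg\frac1{M\sqrt L}.
\end{equation}

\emph{The trials.} A trial consists of an index $i$ and integers $0\le m\le d/M^2$ and $0\le k\le\sqrt d/M^2$, where $d=d_i$. It determines $y$, $t$ and $\sigma$ through
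$$
\log y=\Bigl(1+\frac{mM^2}d\Bigr)M\log z,\qquad
t=t_i+\frac{kM}{\sqrt d\log z},\qquad
\sum_{z<p\le y}p^{-2\sigma}=d.
$$
Since $\sum_{z<p\le y}1/p\ll\log M$, we have $\sigma<1/2$ and $y^{1-2\sigma}\gg d/\log M$. The primes in $(\sqrt y,y]$ show that $y^{1-2\sigma}\ll d^2$. The primes in $(y^{1-1/\log L},y]$ then improve this, so that
\begin{equation}\label{eq:tilt}
d/\log M\ll y^{1-2\sigma}\ll d\log L.
\end{equation}
In particular $s=\sigma+it$ lies in the disc \eqref{eq:stable} about $\frac12+it_i$, and $\zeta(2\sigma,y)\asymp e^d\log z$.

Let $c_p=p^{-s}$ for $z<p\le y$ and $c_p=0$ otherwise, so that $\|c\|^2=d$ in $\ell^2$. Put $A=L^{1-3\eps}$, and associate with the trial the event
$$
E=\Bigl\{2\Re\sum_pc_pf(p)\ge2d+\log A\Bigr\}.
$$
The random variable here has variance $2d$ and terms of size $O(z^{-1/3})$. The Berry--Esseen theorem gives
$$
\P(E)\asymp d^{-1/2}e^{-d}A^{-1}.
$$

There are $e^{O(L)}$ trials, and $\E|\sum_pc_p^2f(p)^2|^2\le z^{-1/2}$. So, except with probability $O(z^{-1/3})$, every trial satisfies
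$$
\log|F_y(s)/F_z(s)|^2=2\Re\sum_pc_pf(p)+O(1).
$$
In that case $E$ implies
$$
|F_y(s)|^2\gg Ae^{d}(\log z)^2\gg AM^{-1}\zeta(2\sigma,y)\log y,
$$
and hence implies $\mathcal A_z$.

Each $i$ has $\gg d_i^{3/2}/M^4$ trials. By \eqref{eq:mass}, the sum of all the probabilities $\P(E)$ is $\gg L^{-1+2\eps}/M^5$. Discard trials until this sum, $\mu$ say, lies between $L^{-1+\eps}$ and $2L^{-1+\eps}$. By Bonferroni's inequality, it suffices to prove that the sum of $\P(E\cap E')$ over pairs of distinct trials is $o(\mu)$.

\emph{Pairs of trials.} Let $\rho=\max(0,\Re\langle c,c'\rangle)/\sqrt{dd'}$, so that $\|c+c'\|^2\le(1+\rho)(d+d')$. We have $\E\exp(2\Re(\gamma f(p)))\le\exp(|\gamma|^2)$ for complex $\gamma$. Chernoff's bound with parameter $1/(1+\rho)$ therefore gives
\begin{equation}\label{eq:pair}
\P(E\cap E')\le\exp\Bigl(-\frac{d+d'+2\log A}{1+\rho}\Bigr).
\end{equation}

Suppose first that $i=i'$. If $m<m'$, consider the primes with $\log y'-M^3d^{-1}\log z<\log p\le\log y'$. They lie outside the support of $c$, and the sum of their reciprocals is $\asymp M^2/d$. So $\|c-c'\|^2\gg M^2/\log M$ by \eqref{eq:tilt}. If $m=m'$ and $k\ne k'$, then $M/\sqrt d\le|t-t'|\log p\le2$ on the common support, so $\|c-c'\|^2\gg M^2$. In both cases $1-\rho\gg M/d$.

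If $i\ne i'$, then $|t-t'|\ge|t_i-t_{i'}|/2$. By \eqref{eq:osc} with $\beta=\sigma+\sigma'$, and \eqref{eq:tilt},
$$
\rho\ll\frac1{(\log L)^2|t_i-t_{i'}|\log z}.
$$
In particular $\rho\le1/2$.

Call a pair \emph{close} if $|t_i-t_{i'}|\le L/\log z$. Each trial belongs to $O(L^2)$ close pairs. If $d\le d'$, then \eqref{eq:pair} and the bounds for $\rho$ give
$$
\P(E\cap E')\le e^{-d-d(1-\rho)/2}\ll L^2e^{-c_0M}\P(E)
$$
for some $c_0>0$. So the close pairs contribute $o(\mu)$. For the other pairs $\rho\le1/L$, and \eqref{eq:pair} gives $\P(E\cap E')\ll\sqrt{dd'}\,\P(E)\P(E')$. These contribute $O(L^{1/2+\eps}\mu^2)=o(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peaks}]
For each $L$, define $z_k$ by $\log z_k=e^L(2M)^k$, for $0\le k<\lfloor L/\log(2M)\rfloor$. As $k$ and $L$ vary, the intervals $(z_k,z_k^{2M}]$ are disjoint, and $\mathcal A_{z_k}\in\CF_{z_k^{2M}}$.

By Lemma \ref{lem:good} and Markov's inequality, at least half of the $z_k$ are good with probability $1-o(1)$. Almost surely, this happens for infinitely many $L$. For each such large $L$, Lemma \ref{lem:peak} gives
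$$
\sum_k\P(\mathcal A_{z_k}\mid\CF_{z_k})\gg\frac{L^\eps}{\log M}.
$$
The sum of all these conditional probabilities thus diverges almost surely. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of the events $\mathcal A_{z_k}$ occur. Since $L\le\log_2y\le2L$, the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit superior is at most $3/8$ by Theorem \ref{thm:upper}. Fix a realisation of $f$ for which Proposition \ref{prop:peaks} holds with every rational $\eps$, and suppose that the limit superior is smaller. Then, for some $0<\vartheta<3/8$,
$$
|\Psi_f(e^v,y)|\ll_f(\log(3+v))^\vartheta\sqrt{\Psi(e^v,y)}\qquad(v\ge0,\ y\ge2).
$$
Take $y$ and $s=\sigma+it$ from Proposition \ref{prop:peaks}, and put $D=y^{1/2-\sigma}\log y$. The measure
$$
\frac{2\sigma}{\zeta(2\sigma,y)}\Psi(e^v,y)e^{-2\sigma v}\dee v\qquad(v\ge0)
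$$
is the law of $\log n+\xi$, where $n$ is a $y$-smooth integer chosen with probability proportional to $n^{-2\sigma}$, and $\xi$ is an independent exponential variable of rate $2\sigma$. Its mean is $m\ll y^{1-2\sigma}\log y$, and its variance is
$$
\ll1+\sum_{p\le y}p^{-2\sigma}(\log p)^2\ll D^2.
$$
We have $F_y(s)=s\int_0^\infty\Psi_f(e^v,y)e^{-sv}\dee v$. The Cauchy--Schwarz inequality, with the weight $1+(v-m)^2/D^2$, gives
$$
|F_y(s)|^2\ll_f|s|^2\zeta(2\sigma,y)\int_0^\infty\frac{(\log(3+v))^{2\vartheta}}{1+(v-m)^2/D^2}\dee v
\ll(\log_2y)^{2\vartheta+1/4+3\eps}\zeta(2\sigma,y)\log y.
$$
Since $y$ may be taken arbitrarily large, Proposition \ref{prop:peaks} forces $2\vartheta+\frac14+3\eps\ge1-5\eps$. Letting $\eps\to0$ gives $\vartheta\ge3/8$, a contradiction.
\end{proof}

\end{document}
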